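\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\He{\operatorname{He}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
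\newcommand\cF{\mathcal{F}}
\newcommand\cX{\mathcal{X}}
\newcommand\one{\mathbf{1}}
\newcommand\dto{\overset{D}{\longrightarrow}}
\newcommand\wick[1]{{:}#1{:}}
\allowdisplaybreaks

\begin{document}

\title[Higher-Order Fluctuations for Almost Every Graph]{Higher-Order Fluctuations of Subgraph Counts Occur for Almost Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graphons, subgraph counts, degenerate $U$-statistics, Wiener chaos, graph homomorphisms.}
\subjclass[2020]{05C80, 60F05, 05C60}

\begin{abstract}
Let $X_n(H,W)$ be the number of copies of a $v$-vertex graph $H$ in the random graph on $n$ vertices sampled from a graphon $W$. Unless it is deterministic, this count fluctuates on the scale $n^{v-d/2}$ for an integer $d$, its principal degree. Bhattacharya, Chatterjee, and Janson identified the limit laws for $d=1,2$, found one pair $(H,W)$ with $d\ge3$, and asked for which graphs $H$ such higher-order limits can occur. We prove that they occur for almost every graph. In fact, almost every graph is universal: for fixed $d$ and $s$, and for all but a vanishing fraction of the graphs $H$ on $v$ vertices, every non-zero element of the $d$-th Wiener chaos in $s$ Gaussian variables is, up to scale, the limit of the normalized count for some block graphon $W$. We also show that the largest principal degree of a typical graph lies between two powers of $\log v$, and we obtain corresponding bounds over a wide range of edge densities. The main idea is that the homomorphisms out of a random graph can be made to simulate a Boolean circuit of linear size.
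\end{abstract}

\maketitle

\section{Introduction}

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Besides describing the limits of dense graphs \cite{Lovasz}, graphons give the standard nonparametric model of an inhomogeneous network. Take independent variables $U_i$ and $Y_{ij}$, for $1\le i<j$, all uniform on $[0,1]$, and join $i$ to $j$ when $Y_{ij}\le W(U_i,U_j)$. The graph induced on $[n]:=\{1,\dots,n\}$ is the \emph{$W$-random graph} $G(n,W)$. For a simple graph $H$ with $v$ vertices, we write $X_n(H,W)$ for the number of subgraphs of $G(n,W)$ isomorphic to $H$.

These counts are the basic statistics of the model, and inference based on them requires their limit laws \cite{BCL}. For a constant graphon the limit is normal \cite{Rucinski}. For a general graphon there is a central limit theorem on the scale $n^{v-1/2}$ \cite{FMN}, but its variance can vanish. Hladk\'y, Pelekis, and \v{S}ileikis \cite{HPS} for cliques, and Bhattacharya, Chatterjee, and Janson \cite{BCJ} for every $H$, then found the limit on the next scale $n^{v-1}$. It is the sum of a normal variable and a weighted series of centered chi-squared variables. These two regimes underlie the joint limit theorems and confidence sets of Chatterjee, Dan, and Bhattacharya \cite{CDB}. Related work includes the centered subgraph counts of Kaur and R\"ollin \cite{KR}, the invariance principle of Huang, Austern, and Orbanz \cite{HAO}, and the central limit theorems for sparse graphon models in \cite{CCCB}.

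The second limit can vanish too. By the theory of Janson and Nowicki \cite{JN}, the true scale is always $n^{v-d/2}$ for an integer $d$, called the \emph{principal degree}, and the two regimes above are $d=1$ and $d=2$. No other value is possible when $H$ is a clique \cite{HPS}, the $4$-cycle, or the $2$-star \cite{BCJ}. On the other hand, $d=4$ for the $3$-star in the complete bipartite graphon \cite[Example 4.6]{BCJ}. This led Bhattacharya, Chatterjee, and Janson \cite[Section 5.4]{BCJ} to ask which graphs $H$ admit a graphon with $d\ge3$, and whether $d$ can be arbitrarily large. The first question asks for which motifs the two known limit theorems are the whole story. We know of no later progress on it in the literature.

There is good reason to expect such graphs to be rare. If $d\ge3$, the variables $Y_{ij}$ have no effect on the count, so $W$ is in effect $\{0,1\}$-valued. A $\{0,1\}$-valued graphon with $N$ blocks has only $N-1$ real parameters, whereas principal degree $d$ imposes on the order of $N^{d-1}$ equations. The $3$-star solves them through an arithmetic coincidence (Example \ref{ex:bip}). The degeneracies of induced subgraph counts in Erd\H{o}s--R\'enyi graphs also rest on exact identities that a typical graph does not satisfy \cite{BKR,JS}.

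We show that this expectation is wrong. \emph{For every fixed $d$, almost every graph $H$ has principal degree exactly $d$ in some graphon.} Moreover, the limit law can be prescribed: it can be any element of the $d$-th Wiener chaos in a fixed number of variables, with arbitrary real coefficients (Theorem \ref{thm:main} and Corollary \ref{cor:main}). The same holds for random graphs $H$ over a wide range of densities, and for a small random perturbation of any given graph. We complement this with an upper bound on $d$ valid for every $H$ (Theorem \ref{thm:upper}). Together the two results determine the largest principal degree of a random graph up to a power. This answers the first question of \cite{BCJ} for almost every graph, and the second one follows as a by-product.

To explain the proof, let $W$ be a blow-up of a finite graph $G$. Then $d>k$ means that, under a suitably weighted random homomorphism $H\to G$, the numbers of vertices sent to the vertices of $G$ have the same first $k$ moments as a multinomial vector. We first construct a Boolean circuit with fewer than $v$ gates that generates a vector with these moments by local moves. We then show that, for a random $H$, one can choose $G$ so that the homomorphisms $H\to G$ encode the computations of this circuit and nothing else.

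\subsection{Organization}
Section \ref{sec:results} contains the statements, and Section \ref{sec:examples} illustrates them. The two theorems are proved in Sections \ref{sec:proof} and \ref{sec:upper}. Section \ref{sec:open} lists what remains open.

\section{Higher-Order Limits for Typical Graphs}\label{sec:results}

We recall the principal degree in Section \ref{sec:prelim}, compute it for block graphons in Section \ref{sec:block}, and state the results in Section \ref{sec:statements}.

\subsection{Preliminaries}\label{sec:prelim}
Throughout, $v=|V(H)|$. Limits in distribution are taken as $n\to\infty$ with $H$ and $W$ fixed. A property holds for \emph{almost every graph} if the proportion of graphs on $[v]$ that have it tends to $1$ as $v\to\infty$.

Let $f:=X_v(H,W)$, and let $\cF_k$ be the $\sigma$-field generated by the $U_i$ and $Y_{ij}$ with $i,j\le k$. If $f$ is a.s.\ constant, then so is $X_n(H,W)$. Otherwise, the \emph{principal degree} of $(H,W)$ is the least $d\ge1$ for which $\E[f\mid\cF_d]$ is not a.s.\ constant. This is the smallest number of vertices in a non-constant term of the orthogonal decomposition of $f$ used in \cite{BCJ,JN}, and $\Var X_n(H,W)=\Theta(n^{2v-d})$. We put
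\[
\cD(H):=\{d:\ (H,W)\text{ has principal degree $d$ for some graphon }W\}.
\]

A \emph{form} is a non-zero homogeneous real polynomial $Q(u_1,\dots,u_s)$ of degree $d\ge1$. Its \emph{size} is $dq$, where $q$ is its number of monomials. Let $Z_1,Z_2,\dots$ be independent standard Gaussians, and let $\He_m$ be the monic Hermite polynomial of degree $m$ for the standard Gaussian measure. The \emph{Wick polynomial} $\wick{Q}$ is the random variable obtained by replacing each monomial $\prod_j u_j^{m_j}$ in $Q$ by $\prod_j\He_{m_j}(Z_j)$. The Wick polynomials of degree $d$ are exactly the non-zero elements of the $d$-th Wiener chaos that depend on finitely many $Z_j$, and they are dense in that chaos \cite[Chapters 2 and 3]{Janson}.

We use the following classical limit theorem \cite{RV,DM}. Let $\tau_1,\tau_2,\dots$ be i.i.d., and let $g_1,\dots,g_s$ be bounded functions such that $g_1(\tau_1),\dots,g_s(\tau_1)$ are centered and orthonormal. Then, jointly for all $j_1,\dots,j_d\in[s]$ and with convergence of covariances,
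\begin{equation}\label{eq:RV}
n^{-d/2}\sum_{\substack{i_1,\dots,i_d\in[n]\\ \text{distinct}}}g_{j_1}(\tau_{i_1})\cdots g_{j_d}(\tau_{i_d})\dto\wick{u_{j_1}\cdots u_{j_d}}.
\end{equation}

\subsection{Block Graphons and Homomorphism Polynomials}\label{sec:block}
Let $G$ be a simple graph on a finite set $\cX$, and let $\pi$ be a probability vector on $\cX$ with positive entries. Divide $[0,1]$ into intervals $J_x$ of lengths $\pi_x$. The \emph{block graphon} $W^{G,\pi}$ equals $1$ on $J_x\times J_y$ if $xy\in E(G)$, and $0$ otherwise. The density of $H$ in $W^{G,\pi}$ is $P_{H,G}(\pi)$, where
\[
P_{H,G}(w):=\sum_{\phi\in\Hom(H,G)}\ \prod_{a\in V(H)}w_{\phi(a)},\qquad w\in\mathbb{R}^{\cX}.
\]
The fluctuations can be read off from the Taylor expansion of this polynomial at $\pi$.

\begin{lemma}\label{lem:taylor}
Suppose that $P_{H,G}(\pi)>0$. Let $g_1,\dots,g_s$ be centered and orthonormal in $L^2(\pi)$, and put $\ell_j(u):=\sum_xg_j(x)u_x$. Suppose that for a form $Q$ of degree $d$,
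\begin{equation}\label{eq:taylor}
\frac{P_{H,G}(\pi+u)}{P_{H,G}(\pi)}=1+Q\bigl(\ell_1(u),\dots,\ell_s(u)\bigr)+O(|u|^{d+1})
\end{equation}
as $u\to0$ in the hyperplane $\sum_xu_x=0$. Then $(H,W^{G,\pi})$ has principal degree $d$, and $X_n:=X_n(H,W^{G,\pi})$ satisfies
\[
n^{d/2}\Bigl(\frac{X_n}{\E X_n}-1\Bigr)\dto\wick{Q},
\]
with convergence of the variance.
\end{lemma}

\begin{proof}
For a homogeneous polynomial $F$, let $\widetilde F$ be the symmetric multilinear form whose restriction to the diagonal is $F$. Define $\tau_i\in\cX$ by $U_i\in J_{\tau_i}$, and let $e_x$ denote the coordinate vectors. Counting the bijections $V(H)\to[v]$ that preserve edges gives
\[
f=\frac{v!}{|\Aut(H)|}\,\widetilde P_{H,G}(e_{\tau_1},\dots,e_{\tau_v}).
\]
The vectors $\xi_i:=e_{\tau_i}-\pi$ are i.i.d.\ and centered, and they lie in the hyperplane. Let $F_j(u)$ be the part of degree $j$ of the left side of \eqref{eq:taylor}. By multilinearity,
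\begin{equation}\label{eq:hoeff}
\frac{X_n}{\E X_n}=1+\sum_{j=1}^v\binom nj^{-1}\sum_{i_1<\dots<i_j\le n}\widetilde F_j(\xi_{i_1},\dots,\xi_{i_j}),\qquad n\ge v.
\end{equation}
Each summand has mean zero in each argument. Hence the summands are orthogonal, and the $j$-th term has variance $O(n^{-j})$. By \eqref{eq:taylor}, the terms with $j<d$ vanish, and $F_d=Q(\ell_1,\dots,\ell_s)$ on the hyperplane. Since $\ell_j(\xi_i)=g_j(\tau_i)$, the limit follows from \eqref{eq:RV}. In particular the $d$-th term is not zero, and conditioning the case $n=v$ of \eqref{eq:hoeff} on $\cF_k$ shows that the principal degree is $d$.
\end{proof}

\subsection{Statement of the Main Results}\label{sec:statements}

\begin{definition}
A graph $H$ \emph{realizes} a form $Q$ of degree $d$ if there are a block graphon $W$ with at most $v$ blocks and a constant $\kappa>0$ such that $(H,W)$ has principal degree $d$ and
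\[
\frac{X_n(H,W)-\E X_n(H,W)}{n^{v-d/2}}\dto\kappa\,\wick{Q},
\]
with convergence of the variance.
\end{definition}

For $0<p<1$ define
\begin{equation}\label{eq:lambda}
\lambda=\lambda(v,p):=\frac{\log v}{\log(1/(1-p))},\qquad\text{so that}\qquad(1-p)^{\lambda}=\frac1v.
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $v$. Let $H$ be a random graph on $[v]$ whose edges appear independently, with possibly different probabilities, all lying in an interval $[v^{-1/1000},p]$ with $p<1$. Then, with probability at least $1-\exp(-v^c)$, the graph $H$ realizes every form of size at most $c\lambda^{1/100}$. In particular, $\cD(H)$ then contains every positive integer $d\le c\lambda^{1/100}$.
\end{theorem}

The same parameter $\lambda$ limits how degenerate a count can be.

\begin{theorem}\label{thm:upper}
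Let $H$ be any graph and let $d\in\cD(H)$. If $s,t\ge1$ and $s+t<d$, then $H$ has disjoint vertex sets of sizes $s$ and $t$ with no edge between them. Consequently, if $H$ is the Erd\H{o}s--R\'enyi graph $G(v,p)$, then $\cD(H)\subseteq[1,4\lambda+4]$ with probability at least $1-v^{-2}$.
\end{theorem}

For a clique, the first statement gives $d\le2$, in agreement with \cite{HPS}. Taking $p=\frac12$ in both theorems, so that $\lambda=\log_2v$, we obtain the following.

\begin{corollary}\label{cor:main}
Almost every graph $H$ satisfies
\[
\bigl\{d\in\mathbb N:d\le c(\log_2v)^{1/100}\bigr\}\ \subseteq\ \cD(H)\ \subseteq\ \bigl\{d\in\mathbb N:d\le4\log_2v+4\bigr\}.
\]
Moreover, for fixed $d$ and $s$, almost every graph realizes all forms of degree $d$ in $s$ variables simultaneously.
\end{corollary}

\begin{remark}
For $d\ge3$, the limits cannot leave the $d$-th Wiener chaos. Indeed, the normal component of the limit on the scale $n^{v-1}$ then vanishes, so \cite[Proposition 4.5]{BCJ} shows that $\prod_{ab\in E(H)}W(U_a,U_b)\in\{0,1\}$ a.s. Thus $X_n(H,W)$ is an ordinary $U$-statistic of the $U_i$, and its limit lies in the $d$-th chaos by \cite{DM}. Corollary \ref{cor:main} says that a typical graph imposes no further restriction on limits that involve a bounded number of Gaussian variables.
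\end{remark}

\section{Examples}\label{sec:examples}

The first two examples show what the obvious choices of $G$ achieve. The others are applications of the theorems.

\begin{example}[Bipartite graphs]\label{ex:bip}
Let $H$ be connected and bipartite, with parts of sizes $a$ and $b$. Take $G=K_2$ and $\pi=(\frac12,\frac12)$. Then $P_{H,G}(w)=w_1^aw_2^b+w_1^bw_2^a$, and
\[
\frac{P_{H,G}(\frac{1+u}2,\frac{1-u}2)}{P_{H,G}(\pi)}=(1-u^2)^{v/2}\cosh\bigl((a-b)\operatorname{artanh}u\bigr)=1+\frac{(a-b)^2-v}{2}\,u^2+O(u^4).
\]
So $d=2$ unless $(a-b)^2=a+b$. In that case the expansion is $1-\frac1{12}v(v-1)u^4+O(u^6)$, and $d=4$. For $(a,b)=(3,1)$, Lemma \ref{lem:taylor} gives the limit $-\He_4(Z_1)$ for $n^2(X_n/\E X_n-1)$, as in \cite[Example 4.6]{BCJ}.
\end{example}

\begin{example}[Rigid graphs]
Almost every graph $H$ has no endomorphism other than the identity (see \cite{HN}). For such a graph and $G=H$, we have $P_{H,G}(w)=\prod_xw_x$. This gives $d=2$ if $\pi$ is uniform, and $d=1$ otherwise. The obstruction is that the number of vertices sent to each block does not fluctuate. Our construction keeps enough rigidity to control all homomorphisms, but lets these numbers fluctuate by exactly the right amount.
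\end{example}

\begin{example}[Erd\H{o}s--R\'enyi motifs]
Let $H=G(v,p)$ with $v^{-1/1000}\le p<1$. By the two theorems, the largest principal degree of $H$ tends to infinity in probability if and only if $\lambda\to\infty$, that is, if and only if $1-p=v^{-o(1)}$. In that case it equals $\lambda^{\Theta(1)}$ with high probability. The choice $p=v^{-1/1000}$ gives connected graphs that have every principal degree up to a fixed positive power of their number of vertices.
\end{example}

\begin{example}[Perturbations of an arbitrary graph]
For every $k$ there is $\delta>0$ such that \emph{every} graph on $v$ vertices, with $v$ large, differs in at most $v^{2-\delta}$ pairs from a graph that realizes all forms of size at most $k$. To see this, choose $\delta\le1/1000$ with $c\delta^{-1/100}\ge k$, and flip each pair independently with probability $v^{-\delta}$. Theorem \ref{thm:main} applies with $p=1-v^{-\delta}$ and $\lambda=1/\delta$. By Markov's inequality, at most $v^{2-\delta}$ pairs are flipped with probability at least $\frac12$. So no condition that survives the change of $o(v^2)$ edges of $H$ can exclude higher-order limits.
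\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The first three subsections do not involve $H$. They build a sparse constraint problem whose solutions have a generating polynomial of the shape \eqref{eq:taylor}. Section \ref{sec:plant} shows that the solutions of any such problem can be identified with $\Hom(H,G)$ for a random $H$ and a suitable $G$. Throughout, $k\ge k_0$ is an integer, where $k_0$ is a sufficiently large absolute constant. All implied constants are absolute unless stated otherwise.

\subsection{Matching Moments on a Coarse Lattice}
We need to imitate a binomial variable by one that takes only $k^{O(1)}$ values.

\begin{lemma}\label{lem:quad}
Let $M$ and $h$ be positive integers with $k^{-7}\sqrt M\le h\le k^{-6}\sqrt M$, and let $\mathbb L$ be a residue class modulo $h$. There is a probability distribution on
\[
\{x\in\mathbb L:|x-M/2|\le k^2\sqrt M\}
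\]
whose first $k$ moments are those of $\Bin(M,\frac12)$, and whose probabilities are rational numbers with a common denominator at most $M^{2k^2}$.
\end{lemma}

\begin{proof}
Let $B\sim\Bin(M,\frac12)$, $b(t):=\PP(B=t)$ and $T:=k^2\sqrt M$. Since $h\ge1$, we have $M\ge k^{12}$ and $T\le k^{-4}M$.

\emph{Rounding to the lattice.} The Lagrange basis polynomials $l_j$ for the nodes $-k,\dots,k+1$ satisfy $|l_j|\le1$ on $[0,1]$. Indeed, by symmetry we may take $0\le\theta\le\frac12$. Then $0$ is a nearest node, so
\[
\prod_{i\ne j}|\theta-i|\le(k+1-\theta)\prod_{i=1}^k(i^2-\theta^2)\le k!\,(k+1)!\le(k+j)!\,(k+1-j)!=\prod_{i\ne j}|j-i|.
\]
Write an integer $t$ as $x_0+\theta h$ with $x_0\in\mathbb L$ and $0\le\theta<1$, and replace the unit mass at $t$ by the signed masses $l_j(\theta)$ at the points $x_0+jh$. This preserves the moments of order at most $k$. The mass sent from $t$ to $x$ depends only on $t-x$, and we call it $\Lambda(t-x)$. We have $|\Lambda|\le1$, and $\Lambda(t)=0$ for $|t|>(k+1)h$. Summing $\sum_{x\in\mathbb L}\Lambda(t-x)=1$ over $h$ consecutive values of $t$ gives $\sum_t\Lambda(t)=h$.

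The signed measure $b_1(x):=\sum_tb(t)\Lambda(t-x)$ on $\mathbb L$ thus has total mass $1$ and the required moments. For $|t-M/2|\le2T$ we have $b(t+1)/b(t)=(M-t)/(t+1)=1+O(T/M)$. So if $|x-M/2|\le T$ and $|t-x|\le(k+1)h$, then $b(t)/b(x)=1+O(khT/M)=1+O(k^{-3})$. It follows that
\begin{equation}\label{eq:positive}
b_1(x)=h\,b(x)\bigl(1+O(k^{-2})\bigr)\ge\tfrac12h\,b(x),\qquad x\in\mathbb L,\quad|x-M/2|\le T.
\end{equation}

\emph{Removing the tails.} Fix $k+1$ consecutive points of $\mathbb L$ within distance $(k+1)h$ of $M/2$. Transfer the mass of $b_1$ at each $x$ with $|x-M/2|>T$ to these points by Lagrange interpolation, which again preserves the moments of order at most $k$. At such an $x$, each basis polynomial has absolute value at most $(2|x-M/2|/h)^k$. An integer $t$ contributes to $b_1$ at no more than $2k+2$ such points $x$, and then $|t-M/2|\ge|x-M/2|/2$. Put $Y:=|B-M/2|/\sqrt M$. The mass at each of the fixed points changes by at most
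\[
(2k+2)\,\E\bigl[(4k^7Y)^k\,\one\{Y\ge k^2/2\}\bigr]\le e^{O(k\log k)}e^{-k^4/4},
\]
by the Cauchy--Schwarz inequality and Hoeffding's bound $\PP(Y\ge y)\le2e^{-2y^2}$. Before the transfer, these masses were $\Omega(h/\sqrt M)=\Omega(k^{-7})$ by \eqref{eq:positive}. So the result is a probability distribution with the required support and moments.

\emph{Denominators.} Such distributions form a polytope defined by $k+1$ equations and non-negativity. A vertex of it is supported on at most $k+1$ integers $x_i\in[0,M]$. Its probabilities are the expectations, at $B$, of the Lagrange basis polynomials for these nodes. The factorial moments of $B$ are $M(M-1)\cdots(M-j+1)2^{-j}$, so $2^k\E B^j$ is an integer for $j\le k$. Hence $2^k\prod_{i<j}|x_i-x_j|\le M^{2k^2}$ is a common denominator.
\end{proof}

\subsection{A Circuit with Multinomial Moments}
A \emph{circuit} is a finite acyclic directed graph without parallel edges. Its edges are called wires and its vertices are called gates. There are four kinds of gates. An \emph{input} has no incoming wire. A \emph{logic gate} computes a Boolean function of its one or two incoming wires. A \emph{test} or an \emph{output} has one incoming wire and no outgoing wire. An assignment of bits to the inputs is \emph{accepted} if every test receives the bit $1$. An output is \emph{active} if it receives the bit $1$.

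We require that each gate has at most two outgoing wires, at most one of which leads to an output. This can always be arranged by inserting identity gates, at the cost of a constant factor in the number of gates.

We call the elements of $[N]$ \emph{sites}. A \emph{move} is an ordered pair $(x,y)$ of distinct sites, and it stands for the vector $e_y-e_x$. We write $F\equiv F'$ if two polynomials in $z=(z_1,\dots,z_N)$ have the same Taylor expansion at $(1,\dots,1)$ up to and including order $k$.

\begin{prop}\label{prop:circuit}
Let $v\ge k^{200}$. There are an integer $N$, a vector $(c_x)\in\Z^N$, and a circuit with a move $(x_g,y_g)$ attached to each output $g$, such that the following hold with $\mu:=v/N$.
\begin{enumerate}
\item[(a)] We have $k^{50}\le\mu<2k^{50}$, $\sum_xc_x=v$, and $|c_x-\mu|\le1$ for all $x$.
\item[(b)] There are at most $v/200$ gates, and each site occurs in the moves of at most $\mu/200$ outputs.
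\item[(c)] Some assignment is accepted. For a uniformly random accepted assignment, the vector
\begin{equation}\label{eq:m}
m:=\sum_xc_xe_x+\sum_{g\text{ active}}(e_{y_g}-e_{x_g})
\end{equation}
satisfies
\begin{equation}\label{eq:moments}
\E\prod_xz_x^{m_x}\equiv\Bigl(\frac{z_1+\dots+z_N}N\Bigr)^v.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
A multinomial vector can be generated by binomial splits along a binary tree, as in the dyadic scheme of \cite{KMT}. We replace each split by the one from Lemma \ref{lem:quad}.

\emph{Step 1: the distribution.} Choose a power of two $N$ with $k^{50}\le\mu<2k^{50}$, and take the complete binary tree with leaves $[N]$. Denote the children of an internal node $I$ by $I'$ and $I''$. For a node $I$ with $2^j$ leaves below it, put $\mu_I:=2^j\mu$, and let $h_I$ be the largest power of two not exceeding $k^{-6}\sqrt{\mu_I}$. Thus $h_{I'}=h_{I''}$ divides $h_I$. Define integers $c_I$ by $c_{\rm root}=v$, $c_{I'}=\lfloor c_I/2\rfloor$ and $c_{I''}=\lceil c_I/2\rceil$. Then $|c_I-\mu_I|\le1$, and the values at the leaves satisfy (a). Let
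\[
S_I:=\bigl\{t\in c_I+h_I\Z:\ |t-\mu_I|\le10k^2\sqrt{\mu_I}\bigr\}.
\]
Then $|S_I|=O(k^8)$ and $S_I\subseteq[\mu_I/2,2\mu_I]$.

We generate random integers $M_I\in S_I$ from the root downwards, with fresh randomness at each node and $M_{\rm root}=v$. Given $M_I=t$, draw $M_{I'}$ from the distribution of Lemma \ref{lem:quad} with $M=t$ and $\mathbb L=c_{I'}+h_{I'}\Z$, and put $M_{I''}:=t-M_{I'}$. The lemma applies because $\frac14k^{-6}\sqrt t\le h_{I'}\le k^{-6}\sqrt t$. We have $M_{I''}\in c_{I''}+h_{I''}\Z$ because $h_{I''}$ divides $h_I$. Both new values differ from $\mu_{I'}=\mu_I/2$ by at most
\[
k^2\sqrt t+5k^2\sqrt{\mu_I}\le(2+5\sqrt2)k^2\sqrt{\mu_{I'}}<10k^2\sqrt{\mu_{I'}},
\]
so they lie in $S_{I'}$ and $S_{I''}$.

Let $z_I$ be the average of $z_x$ over the leaves below $I$. We claim that, started from $M_I=t$,
\[
\E\prod_{x\text{ below }I}z_x^{M_x}\equiv z_I^t.
\]
This is trivial for a leaf. For an internal node, induction reduces the left side to $\E[z_{I'}^Az_{I''}^{t-A}]$, where $A=M_{I'}$. The Taylor coefficients of $z_{I'}^Az_{I''}^{t-A}$ of order at most $k$ are polynomials in $A$ of degree at most $k$. We may therefore replace $A$ by a $\Bin(t,\frac12)$ variable, which gives $((z_{I'}+z_{I''})/2)^t=z_I^t$. At the root, the claim says that $m_x:=M_x$ satisfies \eqref{eq:moments}.

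\emph{Step 2: the moves.} For each node $I$ choose a non-negative integer vector $s_I\in\Z^N$ with coordinate sum $h_I$. For a leaf $x$, take $s_x:=h_xe_x$. For the internal nodes, choose the vectors so that the coordinates of their sum differ by at most $1$. Since
\[
\sum_Ih_I\le\sum_{j\ge0}N2^{-j}\sqrt{2^j\mu}\le4N\sqrt\mu,
\]
every coordinate of $\sum_Is_I$, the sum being over all nodes, is at most $6\sqrt\mu$. The integers $\theta_I:=(M_I-c_I)/h_I$ satisfy $|\theta_I|=O(k^8)$ and $\theta_{\rm root}=0$. By telescoping,
\begin{equation}\label{eq:telescope}
\sum_x(M_x-c_x)e_x=\sum_{I\text{ internal}}\bigl(\theta_{I'}s_{I'}+\theta_{I''}s_{I''}-\theta_Is_I\bigr).
\end{equation}
The summand for $I$ is an integer vector with coordinate sum zero, and it is determined by $(M_I,M_{I'})$. For each of the $O(k^{16})$ possible values of this pair, write the summand as a sum of moves without cancellation. Create one output for each of these moves, to be active exactly when the pair takes that value. Then \eqref{eq:telescope} becomes \eqref{eq:m}. Each $s_I$ appears in at most two summands, so each site occurs in $O(k^{24}\sqrt\mu)=O(\mu/k)$ moves. In particular there are $O(v/k)$ outputs.

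\emph{Step 3: the circuit.} By Lemma \ref{lem:quad}, the transition probabilities at $I$, for all $t\in S_I$, have a common denominator $D_I\le(2\mu_I)^{2k^2|S_I|}$. Give $I$ a group of $O(k^{10}\log\mu_I)$ inputs that encode an integer $\omega_I\ge0$, and test that $\omega_I<D_I$. In a uniformly random accepted assignment, the $\omega_I$ are independent and uniform on $\{0,\dots,D_I-1\}$.

For each $t\in S_I$, divide this range into intervals $\Omega_{t,t'}$, for $t'\in S_{I'}$, with lengths proportional to the transition probabilities. Declare that $(M_I,M_{I'})=(t,t')$ when $M_I=t$ and $\omega_I\in\Omega_{t,t'}$. Given the indicator of $M_I=t$, this event is computed by two comparisons, using $O(k^{10}\log\mu_I)$ gates. The indicators of the values of $M_{I'}$ and $M_{I''}$ are disjunctions of these events. The total number of gates is therefore
\[
O\Bigl(k^{26}\sum_I\log\mu_I+\frac vk\Bigr)=O\Bigl(k^{26}N\log\mu+\frac vk\Bigr)=O\Bigl(\frac vk\Bigr).
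\]
This proves (b) when $k_0$ is large enough.
\end{proof}

\subsection{From Circuits to List Homomorphisms}

\begin{definition}
A \emph{list system of width $r$} consists of a graph $K$ of maximum degree at most $7$, whose vertices are called \emph{tokens}, a simple graph $\Gamma$ on a finite set $\cX$, and a list $L(a)\subseteq\cX$ with $1\le|L(a)|\le8$ for each token $a$. Every element of $\cX$ is required to lie in at least one and at most $r$ lists. A \emph{solution} is a homomorphism $\phi:K\to\Gamma$ with $\phi(a)\in L(a)$ for all $a$. The \emph{polynomial} of the system is $P(w):=\sum_\phi\prod_aw_{\phi(a)}$, summed over all solutions.
\end{definition}

We now encode the circuit as a list system, using one variable per gate in the standard way \cite{Tseitin}. Each site $x$ is split into two vertices $x^+$ and $x^-$, and the imbalance between them will carry the form $Q$.

\begin{prop}\label{prop:list}
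Let $v\ge k^{200}$, and let $N$ and $m$ be as in Proposition \ref{prop:circuit}. Let $d,q\ge1$ with $dq\le k$. Let $j(i,l)\in[k]$ be given for $i\in[q]$ and $l\in[d]$, and put $j(i,0):=k+i$. Then there is a list system of width $8k^{50}$, with $v$ tokens and $\cX=\{x^+,x^-:x\in[N]\}$, whose polynomial is
\begin{equation}\label{eq:P}
P(w)=C\cdot\E\Bigl[\prod_xz_x^{m_x}\Bigr]\cdot\Bigl(1+\frac1q\sum_{i=1}^q\prod_{l=0}^d\beta_{j(i,l)}\Bigr)
\end{equation}
for a constant $C>0$, where $z_x:=w_{x^+}+w_{x^-}$ and $\beta_x:=(w_{x^+}-w_{x^-})/z_x$.
\end{prop}

\begin{proof}
\emph{Step 1: sign outputs.} Call the outputs of Proposition \ref{prop:circuit} \emph{move outputs}. Add a disjoint circuit with $q(d+1)$ \emph{sign outputs} $g=(i,l)$, for $i\in[q]$ and $0\le l\le d$, and put $x_g:=j(i,l)$. Let $\sigma_g:=-1$ if $g$ is active and $\sigma_g:=1$ otherwise. The inputs of the new circuit are the signs themselves and an index $i\in[q]$. It tests that the index is in range and that $\prod_l\sigma_{(i,l)}=1$. This needs $O(k^2)$ gates. In a uniformly random accepted assignment the index is uniform, the signs are independent of $m$, and
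\begin{equation}\label{eq:signs}
\E\prod_{g\text{ sign output}}(1+\sigma_g\beta_{x_g})=1+\frac1q\sum_{i=1}^q\prod_{l=0}^d\beta_{j(i,l)}.
\end{equation}
The combined circuit has at most $v/100$ gates, and each site is involved in at most $\mu/100$ outputs.

\emph{Step 2: placing the values.} Give each gate $g$ a set $A_g$ of values. It is $\{0,1\}$ for an input or an output, $\{1\}$ for a test, and the set of all tuples of incoming bits for a logic gate. Thus $|A_g|\le4$. Values at the two ends of a wire are \emph{consistent} if they assign the same bit to the wire. Accepted assignments correspond bijectively to choices of a value at every gate that are consistent along all wires.

A \emph{slot} is a pair $(g,\alpha)$ with $\alpha\in A_g$. Two distinct slots are \emph{adjacent} if they belong to the same non-output gate, or to two gates joined by a wire. Each slot has at most $3+4\cdot4=19$ neighbors.

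We place each slot at a site $x$ and give it a \emph{block} contained in $\{x^+,x^-\}$. For a move output $g$, the slots $(g,0)$ and $(g,1)$ get the blocks $\{x_g^+,x_g^-\}$ and $\{y_g^+,y_g^-\}$. For a sign output they get $\{x_g^+\}$ and $\{x_g^-\}$. Every other slot gets the full block $\{x^+,x^-\}$ of a site chosen so that:
\begin{enumerate}
\item[(i)] slots at distance $1$ or $2$ have disjoint blocks;
\item[(ii)] each unordered pair in $\cX$ lies between the blocks of at most one adjacent pair of slots;
\item[(iii)] each site holds at most $\mu/4$ non-output slots.
\end{enumerate}
These conditions hold for the output slots alone, because no two of them are adjacent and no gate feeds two outputs.

Place the other slots one at a time. First avoid the sites that already hold at least $\mu/5$ non-output slots; there are at most $(4v/100)/(\mu/5)=N/5$ of them. Next avoid the sites of placed slots within distance $2$, of which there are at most $19^2$. Finally avoid every $x$ such that $\{x,y\}$ is already the pair of sites of two adjacent slots, for some site $y$ holding a neighbor of the new slot. Each site holds at most $\mu$ slots, so this excludes at most $19^2\mu$ sites. Since $N\ge k^{150}/2$ and $\mu<2k^{50}$, some site remains. Choosing it preserves (i) and (iii). It also preserves (ii): the new adjacent pairs use pairs of sites not used before, and the placed neighbors of the new slot have disjoint blocks by (i).

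\emph{Step 3: the system.} In $\Gamma$, join two blocks completely if they belong to different slots of the same non-output gate, or to consistent values at the two ends of a wire. There are no other edges. By (i), no edge of $\Gamma$ is a loop or joins $x^+$ to $x^-$.

For a non-output gate $g$, create $|A_g|$ tokens that form a clique in $K$, and call one of them the \emph{pointer} of $g$. For an output, create a single token, which is its pointer. The list of every token of $g$ is the union of the blocks of $g$. Join two pointers in $K$ when their gates are joined by a wire. Finally, for each site $x$ create
\[
c_x-\#\{\text{non-output slots at }x\}-\#\{\text{outputs }g:x_g=x\}
\]
isolated tokens with list $\{x^+,x^-\}$. This number is at least $\mu-1-\mu/4-\mu/100\ge1$.

There are $\sum_xc_x=v$ tokens. The degrees in $K$ are at most $3+4=7$, and the lists have at most $8$ elements. Each element of $\cX$ lies in at least one and at most $c_x+4\cdot\mu/4+\mu/100\le8k^{50}$ lists.

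In a solution, the clique of a non-output gate puts exactly one token in each of its blocks. The block containing the pointer selects a value for the gate. By (ii), the edge between two pointers is preserved exactly when their values are consistent. Hence each accepted assignment corresponds to $\prod_g(|A_g|-1)!$ placements of the tokens into blocks, and within its block each token can be placed freely. Every such placement has exactly $m_x$ tokens at the site $x$, with $m$ given by \eqref{eq:m}. A token in a full block contributes the factor $z_x$ to $P(w)$, and the token of a sign output $g$ contributes $z_{x_g}(1+\sigma_g\beta_{x_g})/2$. Summing over the accepted assignments and using \eqref{eq:signs} gives \eqref{eq:P}.
\end{proof}

\subsection{Simulating a List System by a Random Graph}\label{sec:plant}
Put $\gamma:=1/1000$. In this subsection $v$ is larger than an absolute constant.

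\begin{prop}\label{prop:plant}
Let $H$ be as in Theorem \ref{thm:main}. Fix a list system with $v$ tokens and width $r$, where $456r^2\le\gamma\lambda$. With probability at least $1-\exp(-v^\gamma)$, there are an identification of the tokens with $V(H)$ and a simple graph $G$ on $\cX$ such that $\Hom(H,G)$ is exactly the set of solutions.
\end{prop}

The rest of the subsection proves this. Put $\Delta:=456r^2$. Since $p\ge v^{-\gamma}$, we have $\lambda\le v^\gamma\log v$. Together with \eqref{eq:lambda}, this gives
\begin{equation}\label{eq:params}
r\le v^\gamma,\qquad\Delta\le v^\gamma\log v,\qquad(1-p)^\Delta\ge v^{-\gamma}.
\end{equation}
For $x\in\cX$, let $R(x)$ be the set of tokens whose lists contain $x$, and for $Y\subseteq\cX$ let $R(Y):=\bigcup_{y\in Y}R(y)$. Thus $1\le|R(x)|\le r$ and $|\cX|\le8v$.

Call a pair $x,y\in\cX$ \emph{critical} if $x=y$, or if $K$ has an edge between $R(x)$ and $R(y)$. Each $x$ forms a critical pair with at most $1+56r\le57r$ elements. Let $K^+$ be the graph that joins distinct tokens $a$ and $b$ when some $x\in L(a)$ and $y\in L(b)$ form a critical pair. It contains $K$, and its maximum degree is at most $8\cdot57r\cdot r=\Delta$.

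We first find the pattern $K\subseteq K^+$ inside $H$, while inspecting only a sparse set of pairs. This adapts the embedding method of Alon and F\"uredi \cite{AF}. It uses the Hajnal--Szemer\'edi theorem \cite{HS}: a graph of maximum degree at most $D$ has a proper coloring with $D+1$ colors in which the class sizes differ by at most one.

\begin{claim}\label{cl:embed}
There is a fixed graph $\cE$ on $V(H)$, of maximum degree at most $v^{22\gamma}$, with the following property. With probability at least $1-\exp(-v^{2\gamma}/4)$, one can identify the tokens with $V(H)$, looking only at $E(H)\cap E(\cE)$, so that
\begin{equation}\label{eq:pattern}
E(K^+)\subseteq E(\cE)\qquad\text{and}\qquad E(H)\cap E(K^+)=E(K).
\end{equation}
\end{claim}

\begin{proof}
Put $u:=\lceil v^{10\gamma}\rceil$. Apply the Hajnal--Szemer\'edi theorem to the square of $K^+$, with $D=\Delta^2$. Each color class has at least $u$ tokens, so it can be divided into \emph{cells} of sizes in $[u,2u)$. Two tokens in one cell are not adjacent in $K^+$ and have no common neighbor in $K^+$. Fix a partition of $V(H)$ into sets $V_C$ with $|V_C|=|C|$, one for each cell $C$. Let $\cE$ join $V_C$ completely to $V_{C'}$ whenever $K^+$ has an edge between $C$ and $C'$. Its degrees are at most $4u^2\Delta\le v^{22\gamma}$.

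Map the cells bijectively onto the sets $V_C$, one cell at a time. Call $y\in V_C$ \emph{suitable} for $a\in C$ if, for every previously placed $K^+$-neighbor $b$ of $a$, the vertex $y$ is adjacent in $H$ to the image of $b$ exactly when $ab\in E(K)$. For different $(a,y)$, these events involve disjoint sets of pairs of $\cE$, none of them inspected before. So, given the past, they are independent. By \eqref{eq:params}, each has probability at least $v^{-7\gamma}(1-p)^\Delta\ge v^{-8\gamma}$.

Suppose that there is no perfect matching of suitable pairs. By Hall's theorem, for some $1\le i\le(|C|+1)/2$ there are $i$ elements on one side and $|C|+1-i$ on the other with no suitable pair between them. This has probability at most
\[
2\sum_{i\ge1}\Bigl(|C|^2\exp\bigl(-v^{-8\gamma}|C|/2\bigr)\Bigr)^i\le\exp(-v^{2\gamma}/3).
\]
Otherwise we use such a matching. A union bound over the cells proves the claim.
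\end{proof}

From now on, condition on $E(H)\cap E(\cE)$, assume that the identification succeeded, and treat the tokens as the vertices of $H$. The pairs outside $\cE$ are still independent, with probabilities in $[v^{-\gamma},p]$. Define $G$ on $\cX$ as follows.
\begin{itemize}
\item A critical pair is an edge of $G$ if and only if it is an edge of $\Gamma$.
\item A non-critical pair $x,y$ is an edge of $G$ if and only if $H$ has an edge between $R(x)$ and $R(y)$.
\end{itemize}
In particular, $G$ has no loops. For a map $\psi:V(H)\to\cX$, call a token $a$ \emph{misplaced} if $\psi(a)\notin L(a)$.

\begin{claim}\label{cl:same}
The homomorphisms $H\to G$ with no misplaced token are exactly the solutions.
\end{claim}

\begin{proof}
Let $\psi$ have no misplaced token. It sends each edge of $K$ to a critical pair, and on critical pairs $G$ agrees with $\Gamma$. By \eqref{eq:pattern}, $K\subseteq H$, and every other edge $ab$ of $H$ lies outside $K^+$. The pair $\psi(a),\psi(b)$ is then non-critical, and the edge $ab$ itself makes it an edge of $G$. So $\psi$ is a homomorphism $H\to G$ if and only if it is a homomorphism $K\to\Gamma$.
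\end{proof}

It remains to rule out misplaced tokens. Call two sets of tokens \emph{separated} if they are disjoint and $\cE$ has no edge between them. Suppose that $x\notin L(a)$, that $1\le|Y|\le8$, and that $\{a\}\cup R(x)$ and $\{b\}\cup R(Y)$ are separated. Consider the event
\[
\mathcal A(a,x;b,Y):=\{ab\in E(H),\text{ and $H$ has no edge between $R(x)$ and $R(Y)$}\}.
\]
It depends only on the pairs between the two separated sets. The pair $ab$ does not lie between $R(x)$ and $R(Y)$, because $a$ belongs to neither set. Hence
\begin{equation}\label{eq:A}
\PP\bigl(\mathcal A(a,x;b,Y)\bigr)\ge v^{-\gamma}(1-p)^{8r^2}\ge v^{-2\gamma}.
\end{equation}
No pair $x,y$ with $y\in Y$ is critical, since otherwise the non-empty sets $R(x)$ and $R(y)$ would intersect or be joined by an edge of $K\subseteq\cE$. So on this event $x$ has no neighbor in $Y$, and \emph{no homomorphism $H\to G$ sends $a$ to $x$ and $b$ into $Y$}.

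\begin{claim}\label{cl:many}
With conditional probability at least $1-e^{-v}$, there is no homomorphism $H\to G$ that has at least $v^{3/4}$ misplaced tokens and all of whose fibers have size at most $v^{2\gamma}$.
\end{claim}

\begin{proof}
Fix a map $\psi$ with these two properties. For each misplaced token $a$, put $T_a:=\{a\}\cup R(\psi(a))$. A token lies in at most $1+8v^{2\gamma}$ of these sets. So each $T_a$ fails to be separated from at most
\[
(r+1)(v^{22\gamma}+1)(1+8v^{2\gamma})\le v^{26\gamma}
\]
of them. Choosing greedily, we find at least $v^{0.7}$ misplaced tokens whose sets are pairwise separated. The events $\mathcal A(a,\psi(a);b,\{\psi(b)\})$, one for each unordered pair of chosen tokens, depend on disjoint sets of pairs and are therefore independent. If $\psi$ is a homomorphism, none of them occurs. By \eqref{eq:A}, this has probability at most $\exp(-v^{1.4-2\gamma}/3)$. There are at most $(8v)^v$ maps $\psi$, and the claim follows.
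\end{proof}

\begin{claim}\label{cl:few}
With conditional probability at least $1-\exp(-v^{0.8})$, every homomorphism $H\to G$ with a misplaced token has at least $v^{3/4}$ misplaced tokens.
\end{claim}

\begin{proof}
Fix a token $a$ and $x\notin L(a)$. For each token $b$, the set $R(L(b))$ contains $b$ and has at most $8r$ elements. Each token lies in at most $8r$ of these $v$ sets. Thus each of them meets at most $64r^2$ of them, and at most $8r(r+1)(v^{22\gamma}+1)\le v^{26\gamma}$ of them fail to be separated from $\{a\}\cup R(x)$. So we can choose at least $v^{0.9}$ tokens $b$ whose sets are pairwise disjoint and separated from $\{a\}\cup R(x)$.

The corresponding events $\mathcal A(a,x;b,L(b))$ are independent. By \eqref{eq:A} and the Chernoff bound, at least $v^{3/4}$ of them occur, except with probability $\exp(-v^{0.9-2\gamma}/8)$. Each one that occurs forces $b$ to be misplaced in every homomorphism that sends $a$ to $x$. Now take a union bound over the at most $8v^2$ pairs $(a,x)$.
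\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plant}]
Let $s$ be the least integer greater than $v^{2\gamma}$. The unconditional probability that $H$ has an independent set of size $s$ is at most $v^s\exp\bigl(-v^{-\gamma}\binom s2\bigr)\le\exp(-v^{2\gamma})$. Since $G$ has no loops, the fibers of a homomorphism $H\to G$ are independent sets of $H$. Outside this event and the exceptional events of Claims \ref{cl:embed}, \ref{cl:many} and \ref{cl:few}, no homomorphism has a misplaced token. The probabilities of these four events sum to less than $\exp(-v^\gamma)$, and Claim \ref{cl:same} completes the proof.
\end{proof}

\subsection{Completing the Proof}
Let $c:=\min\{1/(2k_0),\gamma/2\}$. If $c\lambda^{1/100}<1$, there is nothing to prove. Otherwise put $k:=\lfloor\lambda^{1/100}/2\rfloor$, so that $k\ge k_0$ and $k\ge c\lambda^{1/100}$. Since $\lambda\le v^\gamma\log v$, we have $k\le v^{\gamma/2}$, and hence $v\ge k^{200}$. Also, $r:=8k^{50}$ satisfies $456r^2\le\gamma\lambda$.

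There are at most $k^{k+2}$ choices of the data $d$, $q$ and $j(\cdot,\cdot)$ in Proposition \ref{prop:list}. Apply Proposition \ref{prop:plant} to each of the resulting list systems. With probability at least
\[
1-k^{k+2}\exp(-v^\gamma)\ge1-\exp(-v^c),
\]
for every choice there is a graph $G$, on $2N\le v$ vertices, such that $P_{H,G}$ is the polynomial \eqref{eq:P}. Fix an $H$ with this property.

Let $Q$ be a form of size at most $k$. It involves at most $k$ variables. After renaming them and multiplying $Q$ by a positive constant, we can write
\[
Q=\sum_{i=1}^qa_i\,u_{j(i,1)}\cdots u_{j(i,d)},\qquad|a_i|<1,\quad j(i,l)\in[k],\quad dq\le k.
\]
Take the graph $G$ belonging to these indices, and choose the block sizes
\[
\pi_{x^\pm}:=\frac{1\pm b_x}{2N},\qquad\text{where $b_{k+i}:=a_i$ for $i\in[q]$, and $b_x:=0$ for all other $x$.}
\]
For $j\in[k]$, the functions $g_j:=\sqrt N(\one_{j^+}-\one_{j^-})$ are centered and orthonormal in $L^2(\pi)$. Let $\ell_j$ be as in Lemma \ref{lem:taylor}.

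Now evaluate \eqref{eq:P} at $w=\pi+u$ with $\sum_xu_x=0$. The implied constants may here depend on $H$, $G$ and $\pi$. We have $\sum_xz_x=1$ and $Nz_x=1+O(|u|)$. By \eqref{eq:moments} and homogeneity,
\[
\E\prod_xz_x^{m_x}=N^{-v}\bigl(1+O(|u|^{k+1})\bigr).
\]
Moreover, $\beta_{k+i}=a_i+O(|u|)$ for $i\in[q]$, and $\beta_j=\sqrt N\,\ell_j(u)+O(|u|^2)$ for $j\in[k]$. Since $d\le k$, it follows that $P_{H,G}(\pi)=CN^{-v}>0$ and
\[
\frac{P_{H,G}(\pi+u)}{P_{H,G}(\pi)}=1+\frac{N^{d/2}}q\,Q\bigl(\ell_1(u),\dots,\ell_k(u)\bigr)+O(|u|^{d+1}).
\]
As $\E X_n(H,W^{G,\pi})\sim n^vP_{H,G}(\pi)/|\Aut(H)|$, Lemma \ref{lem:taylor} shows that $H$ realizes $Q$. The last assertion of the theorem is the case $Q=u_1^d$. \qed

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Let $(H,W)$ have principal degree $d$. Since $f$ is not constant, $\E f>0$ and $W$ is not equal to $1$ a.e. Let $\mathcal B$ be the event that $G(v,W)$ has no edge between $\{1,\dots,s\}$ and $\{s+1,\dots,s+t\}$. This makes sense because $s+t<d\le v$. Two applications of Jensen's inequality give
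\[
\PP(\mathcal B)\ge\Bigl(\iint\bigl(1-W(x,y)\bigr)\,\mathrm dx\,\mathrm dy\Bigr)^{st}>0.
\]
We have $\mathcal B\in\cF_{s+t}$, and $\E[f\mid\cF_{s+t}]$ is constant because $s+t<d$. Hence $\E[f\one_{\mathcal B}]=\PP(\mathcal B)\,\E f>0$. So some graph on $[v]$ contains a spanning copy of $H$ and has no edge between the two sets. This proves the first statement.

Now let $H=G(v,p)$ and $s:=\lceil2\lambda\rceil+1$. The probability that $H$ has two disjoint sets of size $s$ with no edge between them is at most
\[
v^{2s}(1-p)^{s^2}=v^{-s(s-2\lambda)/\lambda}\le v^{-2}.
\]
If there are no such sets, then every $d\in\cD(H)$ satisfies $d\le2s\le4\lambda+4$. \qed

\section{Further Questions}\label{sec:open}

Theorem \ref{thm:main} concerns large graphs. It does not give a criterion that decides whether a specified graph has a principal degree $d\ge3$. Its exponents have not been optimized, and our method cannot close the gap to Theorem \ref{thm:upper} as it stands. Principal degree $d$ needs at least $d-1$ tokens with a common element in their lists, while \eqref{eq:A} needs the width to be $O(\sqrt\lambda)$.

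\begin{problem}
Is the largest principal degree of almost every graph on $v$ vertices of order $\log v$?
\end{problem}

The proof also relies on $H$ having a large chromatic number, and so it says nothing about trees or other graphs with many homomorphisms to small targets.

\begin{problem}
Do higher-order limits occur for almost every tree, or for almost every $3$-regular graph?
\end{problem}

\small
\begin{thebibliography}{99}

\bibitem{AF} N.~Alon and Z.~F\"uredi. Spanning subgraphs of random graphs. \emph{Graphs Combin.} 8 (1992), 91--94.

\bibitem{BKR} A.~D.~Barbour, M.~Karo\'nski, and A.~Ruci\'nski. A central limit theorem for decomposable random variables with applications to random graphs. \emph{J. Combin. Theory Ser. B} 47 (1989), 125--145.

\bibitem{BCJ} B.~B.~Bhattacharya, A.~Chatterjee, and S.~Janson. Fluctuations of subgraph counts in graphon based random graphs. \emph{Combin. Probab. Comput.} 32 (2023), 428--464. Numbering refers to arXiv:2104.07259, version of January 2022.

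\bibitem{BCL} P.~J.~Bickel, A.~Chen, and E.~Levina. The method of moments and degree distributions for network models. \emph{Ann. Statist.} 39 (2011), 2280--2301.

\bibitem{CDB} A.~Chatterjee, S.~Dan, and B.~B.~Bhattacharya. Higher-order graphon theory: fluctuations, degeneracies, and inference. arXiv:2404.13822, 2024.

\bibitem{CCCB} S.~Chatterjee, A.~Chatterjee, A.~Chakraborty, and B.~B.~Bhattacharya. Asymptotic normality of subgraph counts in sparse inhomogeneous random graphs. arXiv:2512.12937, 2025.

\bibitem{DM} E.~B.~Dynkin and A.~Mandelbaum. Symmetric statistics, Poisson point processes, and multiple Wiener integrals. \emph{Ann. Statist.} 11 (1983), 739--745.

\bibitem{FMN} V.~F\'eray, P.-L.~M\'eliot, and A.~Nikeghbali. Graphons, permutons and the Thoma simplex: three mod-Gaussian moduli spaces. \emph{Proc. Lond. Math. Soc.} 121 (2020), 876--926.

\bibitem{HS} A.~Hajnal and E.~Szemer\'edi. Proof of a conjecture of P.~Erd\H{o}s. In \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

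\bibitem{HN} P.~Hell and J.~Ne\v{s}et\v{r}il. \emph{Graphs and Homomorphisms}. Oxford University Press, 2004.

\bibitem{HPS} J.~Hladk\'y, C.~Pelekis, and M.~\v{S}ileikis. A limit theorem for small cliques in inhomogeneous random graphs. \emph{J. Graph Theory} 97 (2021), 578--599.

\bibitem{HAO} K.~H.~Huang, M.~Austern, and P.~Orbanz. Gaussian universality for approximately polynomial functions of high-dimensional data. Preprint, 2024.

\bibitem{Janson} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{JN} S.~Janson and K.~Nowicki. The asymptotic distributions of generalized $U$-statistics with applications to random graphs. \emph{Probab. Theory Related Fields} 90 (1991), 341--375.

\bibitem{JS} S.~Janson and J.~Spencer. Probabilistic construction of proportional graphs. \emph{Random Structures Algorithms} 3 (1992), 127--137.

\bibitem{KR} G.~Kaur and A.~R\"ollin. Higher-order fluctuations in dense random graph models. \emph{Electron. J. Probab.} 26 (2021). arXiv:2006.15805.

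\bibitem{KMT} J.~Koml\'os, P.~Major, and G.~Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975), 111--131.

\bibitem{Lovasz} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.

\bibitem{RV} H.~Rubin and R.~A.~Vitale. Asymptotic distribution of symmetric statistics. \emph{Ann. Statist.} 8 (1980), 165--170.

\bibitem{Rucinski} A.~Ruci\'nski. When are small subgraphs of a random graph normally distributed? \emph{Probab. Theory Related Fields} 78 (1988), 1--10.

\bibitem{Tseitin} G.~S.~Tseitin. On the complexity of derivation in propositional calculus. In \emph{Studies in Constructive Mathematics and Mathematical Logic, Part II}, Consultants Bureau, 1970, 115--125.

\end{thebibliography}

\end{document}
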